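\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\def\Index{\operatorname{Index}}
\def\Ad{\operatorname{Ad}}
\def\rank{\operatorname{rank}}
\newcommand{\hE}{\widehat{E}}
\newcommand{\mc}{\mathcal}

\begin{document}
\title[Dualities of inclusions]{On dualities of inclusions without simplicity or finite depth}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $E:A\to P$ be a conditional expectation of index-finite type between unital $C^*$-algebras, with $\Index E\in P$, and let $\hE$ be its dual. With no assumption of simplicity, finite depth, outerness, finiteness or separability, we show that
\begin{itemize}
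\item $\hE$ is tracially approximately representable if and only if $E$ has the tracial Rokhlin property and, in addition, $\Index E$ acts as the identity on the abelian elements of $P$ or $E$ has the Rokhlin property;
\item $E$ is tracially approximately representable if and only if $\hE$ has the tracial Rokhlin property.
\end{itemize}
The same holds for the weak tracial notions. In particular, both dualities of Lee and Osaka hold whenever $A$ is prime or $P$ is antiliminal. An inclusion of index $5$ shows that the additional condition cannot be omitted.
\end{abstract}

\maketitle

\section{Introduction}

Izumi \cite{Iz:finite} discovered that the Rokhlin property and approximate representability of finite abelian group actions are exchanged on passing to the dual action, and Phillips \cite{Ph} proved the tracial counterpart. Osaka, Kodaka and Teruya \cite{OKT} carried the strict notions over to inclusions of index-finite type in the sense of Watatani \cite{W}, and Osaka and Teruya \cite{OT} did so for the tracial Rokhlin property. Lee and Osaka then defined tracial approximate representability for an inclusion $P\subset A$. They proved that the basic construction exchanges the two tracial properties when $A$ is simple and the depth is finite \cite[Theorem 4.24]{LO1}. In \cite{LO2} they treat the weak tracial notions, in which projections are replaced by positive contractions, under hypotheses of simplicity, outerness and, for one of the two dualities, finiteness.

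These hypotheses serve to move Cuntz comparison along the Jones tower. Finite depth enters through Izumi's theorem that the expectation of an irreducible finite depth inclusion of simple $C^*$-algebras is outer \cite[Corollary 7.6]{Iz:incl}. The depth restriction in that theorem was later removed in the purely infinite case \cite{Iz:min}; see \cite{HM} for proper outerness over other simple algebras. That approach concerns irreducible inclusions of simple algebras, whereas the definitions make sense for every inclusion, and the abstract of \cite{LO1} formulates the dualities without restriction.

In this note we determine exactly when they hold (Theorem \ref{T:main}). Three of the four implications are always true, for the tracial and for the weak tracial notions. The remaining one leads from the tracial Rokhlin property of $E$ to tracial approximate representability of $\hE$. It is true precisely when $(\Index E)y=y$ for every abelian element $y\in P$, or $E$ has the Rokhlin property. This covers prime $A$ and antiliminal $P$, so the assumptions of finite depth, outerness and finiteness can be deleted from the theorems above (Corollaries \ref{C:prime} and \ref{C:larger}). The exception does occur: Theorem \ref{T:counter} gives a separable inclusion of index $5$ for which the unrestricted duality is false. We also show that the tracial Rokhlin property occurs in infinite depth, for simple AF algebras and for all irreducible inclusions of unital Kirchberg algebras of index-finite type.

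The algebraic computations of Section \ref{S:elements} are adapted from \cite{OKT,LO1,LO2}. What is new is the treatment of comparison, which does not use outerness. If $P$ is prime and antiliminal, we apply Kadison transitivity to the extensions of a pure state. If $P$ is not prime, we place the error of one Rokhlin element in an ideal orthogonal to the one in which we compare.

\section{Rokhlin elements and representing elements}\label{S:elements}

Fix a proper filter $\omega$ on $\mathbb N$ which contains the cofinite sets. For a $C^*$-algebra $D$ put
\[D_\omega=l^\infty(\mathbb N,D)/\{(a_n)\mid \lim\nolimits_\omega\|a_n\|=0\}.\]
The cofinite filter gives the algebra $D_\infty$ of \cite{LO1}, and an ultrafilter gives the ultrapower used in \cite{LO2}. A map and the map it induces on sequence algebras are denoted by the same letter. We write $\lesssim$ for Cuntz subequivalence.

Call $N\subset\mathbb N$ \emph{large} if it meets every member of $\omega$. If a union of two sets is large, then so is one of them. A positive element $z=[(z_n)]\in D_\omega$ is \emph{normalized with support $N$} if $N$ is large, $z_n\ge0$ and $\|z_n\|=1$ for $n\in N$, and $z_n=0$ otherwise. Every nonzero positive element of $D_\omega$ dominates a positive multiple of a normalized one. So it suffices to test the properties below on normalized elements.

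A positive element $y\in D$ is \emph{abelian} if $yDy$ is commutative. It then has rank at most one in every irreducible representation. The algebra $D$ is \emph{antiliminal} if it has no nonzero abelian element. Subalgebras of type I algebras are of type I, and a nonzero type I algebra has a nonzero abelian element \cite[Chapter 6]{Pe}.

Let $P\subset A$ be a unital inclusion and $E:A\to P$ a conditional expectation with quasi-basis $\{(u_i,u_i^*)\}_{i=1}^m$. Put $\lambda=\Index E=\sum_iu_iu_i^*$. This is a central element of $A$, and $\lambda\ge1$. \emph{We assume throughout that $\lambda\in P$.} This is automatic when $A$ has trivial center; see also Remark \ref{R:index}. We use the following facts from \cite{W}. The basic construction $B=C^*\langle A,e_P\rangle$ is the linear span of $Ae_PA$, and
\[e_Pxe_P=E(x)e_P,\qquad \sum_iu_ie_Pu_i^*=1,\qquad e_PBe_P=Pe_P\cong P.\]
The dual expectation $\hE:B\to A$ is given by $\hE(xe_Py)=\lambda^{-1}xy$. The elements $\lambda^{1/2}u_ie_P$ give a quasi-basis for it, its index is $\lambda$, and $\lambda$ is central in $B$. Every expectation $F$ of index-finite type satisfies a Pimsner--Popa inequality $x\le\kappa F(x)$ for $x\ge0$, with a constant $\kappa$. These facts pass to sequence algebras coordinatewise.

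\begin{defn}
A \emph{Rokhlin element} for $E$ is a positive contraction $e\in A_\omega\cap A'$ such that $\lambda ee_Pe=e^2$ and $A\ni x\mapsto xe$ is injective.

A \emph{representing element} for $E$ is a positive contraction $f\in P_\omega\cap P'$ such that $faf=E(a)f^2$ for all $a\in A$ and $P\ni x\mapsto xf$ is injective. We put $r_E(f)=\sum_iu_ifu_i^*$.
\end{defn}

\begin{defn}[cf. \cite{OKT,OT,LO1,LO2}]\label{D:main}
\mbox{}
\begin{enumerate}
\item $E$ has the \emph{Rokhlin property} if it has a Rokhlin element $e$ with $\lambda E(e)=1$.
\item $E$ has the \emph{weak tracial Rokhlin property} if for each nonzero positive $z\in P_\omega$ it has a Rokhlin element $e$ with $1-\lambda E(e)\lesssim z$ in $A_\omega$.
\item $E$ is \emph{weakly tracially approximately representable} if for each nonzero positive $z\in A_\omega$ it has a representing element $f$ with $1-r_E(f)\lesssim z$ in $A_\omega$.
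\end{enumerate}
We omit ``weak'' and ``weakly'' if $e$, respectively $f$, can always be chosen to be a projection.
\end{defn}

We compare these with the original formulations in Remark \ref{R:defs}.

\begin{lem}\label{L:beta}
Let $e$ be a Rokhlin element for $E$. Put $g=\lambda E(e)$ and $\beta(a)=\lambda E(ae)$ for $a\in A$.
\begin{enumerate}
\item $g$ is a positive contraction in $P_\omega\cap P'$. It is a projection if and only if $e$ is.
\item $\beta:A\to P_\omega$ is an injective completely positive contractive $P$-bimodule map, and $\beta(a)\beta(b)=\beta(ab)g$.
\item If $y,y'\in P$ and $yPy'=0$, then $yAy'=0$.
\item Every abelian element of $P$ is abelian in $A$.
\end{enumerate}
\end{lem}

\begin{proof}
The element $v=\lambda^{1/2}e_Pe^{1/2}$ satisfies $v^*v=e$ and $vv^*=ge_P$. This gives (1). Since $e$ commutes with $A$, the map $\beta$ is a completely positive $P$-bimodule map, and $\beta(1)=g\le1$. We have
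\[e_Pae^2=\lambda e_Paee_Pe=\beta(a)e_Pe.\]
Applying $\lambda\hE$ gives $ae^2=\beta(a)e$, so $\beta$ is injective. Moreover
\[\beta(a)\beta(b)=\lambda E(\beta(a)eb)=\lambda E(abe^2)\]
depends only on $ab$, and hence equals $\beta(ab)\beta(1)$. This proves (2).

For (3), note that $\beta(yAy')\subset yP_\omega y'=0$. For (4), let $y\in P$ be abelian and $a,b\in yAy$. Then $\beta(a)$ and $\beta(b)$ lie in $yP_\omega y$, so they commute. Since $\beta(a)\beta(b)e=abe^3$, we get $(ab-ba)e^3=0$ and thus $ab=ba$.
\end{proof}

\begin{lem}\label{L:theta}
The formula $\theta(f)=\sum_iu_ife_Pu_i^*$ defines a $*$-isomorphism $\theta:P_\omega\cap P'\to B_\omega\cap B'$, determined by $\theta(f)e_P=fe_P$. Moreover:
\begin{enumerate}
\item $e$ is a Rokhlin element for $E$ if and only if it is a representing element for $\hE$, and $r_{\hE}(e)=\theta(\lambda E(e))$.
\item $f$ is a representing element for $E$ if and only if $\theta(f)$ is a Rokhlin element for $\hE$, and $r_E(f)=\lambda\hE(\theta(f))$.
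\end{enumerate}
\end{lem}

\begin{proof}
The quasi-basis identities give
\begin{equation}\label{E:theta}
\theta(f)\,xe_Py=xfe_Py=xe_Py\,\theta(f)\qquad(x,y\in A).
\end{equation}
So $\theta$ is an injective unital $*$-homomorphism into $B_\omega\cap B'$. If $F\in B_\omega\cap B'$, then $Fe_P=fe_P$ for some $f\in P_\omega\cap P'$, and $F=\sum_iu_iFe_Pu_i^*=\theta(f)$.

(1): Compare $e(xe_Py)e=x(ee_Pe)y$ with $\hE(xe_Py)e^2=x(\lambda^{-1}e^2)y$. The two injectivity conditions coincide, and $r_{\hE}(e)=\sum_i\lambda u_ie_Pee_Pu_i^*=\theta(\lambda E(e))$.

(2): Let $f$ be a positive contraction, $F=\theta(f)$, and let $e_A$ be the Jones projection of $\hE$. Multiplying on the right by $be_A$, we see that $\lambda Fe_AF=F^2$ if and only if $\lambda F\hE(Fb)=F^2b$ for all $b\in B$. For $b=xe_Py$ the two sides are $xFfy$ and $xf^2e_Py$, by \eqref{E:theta}. The condition is therefore $Ff=f^2e_P$, or equivalently $fF=f^2e_P$. Multiplying on the right by $ae_P$, we see that this holds if and only if $faf=E(a)f^2$ for all $a\in A$.

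The set $\{b\in B\mid bF=0\}$ is an ideal and $e_P$ is full. So this ideal vanishes exactly when its corner $\{xe_P\mid x\in P,\ xf=0\}$ does. The formula for $r_E(f)$ is immediate.
\end{proof}

\begin{rem}\label{R:defs}
(i) In \cite{OKT,LO1} one asks that $e$ and $g=\lambda E(e)$ be projections, without imposing $\lambda ee_Pe=e$. The relation follows. Indeed, $v=\lambda^{1/2}e_Pe$ is a partial isometry because $vv^*=ge_P$. Thus $v^*v$ is a subprojection of $e$ with the same image under the faithful map $\hE$.

(ii) In \cite{LO1,LO2} our $r_E(f)$ is replaced by a positive contraction $r\in A_\omega\cap A'$ of the form $\sum_jv_jfv_j^*$, with $v_j\in A$ and $rf=f^2$. The element $r_E(f)$ has these properties, by the two lemmas and the identity $r_E(f)f=\sum_iu_iE(u_i^*)f^2=f^2$. It is a projection if $f$ is. It is also the only choice: $d=r-r_E(f)$ commutes with $A$ and annihilates $f$, so $d^2=0$. The relations of \cite{LO2} are written with square roots, which makes no difference.

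(iii) In Definition \ref{D:main}(2) we follow \cite{LO1} in taking $z\in P_\omega$. The variant with $z\in A_\omega$, used in \cite{LO2}, is treated in Proposition \ref{P:larger}.

(iv) For the cofinite filter and simple $A$, the weak tracial Rokhlin property already implies the Rokhlin property: test it on $z=(1,0,1,0,\dots)$ and pass to a subsequence. For simple algebras the case of interest is therefore that of an ultrafilter.
\end{rem}

\begin{rem}\label{R:index}
The condition $\lambda\in P$ is forced if $E$ has either tracial property of \cite{LO1}. Put $d=\lambda-E(\lambda)$. A representing projection $f$ satisfies $df=0$, whence $E(d^*d)f=0$ and $d=0$. If $e$ and $g=\lambda E(e)$ are projections, then $g$ is the support of $E(e)$, so it lies in $P_\omega$ and dominates $e$. The element $\lambda g$ is the inverse of $E(e)$ in $gA_\omega g$, so it lies in $P_\omega$ too. Thus $dg=0$, $de=0$ and $d=0$.

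The condition cannot be read off from $\hE$. Let $P\subset P\oplus P$ be the diagonal inclusion and $E(a,b)=ta+(1-t)b$. Then $\hE$ is the diagonal expectation of $M_2(P)$ for all $t\in(0,1)$, while $\lambda\in P$ only for $t=1/2$.
\end{rem}

\section{Cuntz comparison in inclusions of $C^*$-algebras}

We begin with two standard facts. The norm bound in the first will let us pass from single elements to sequences.

\begin{lem}\label{L:standard}
Let $D$ be a $C^*$-algebra and $z\in D$ a nonzero positive element.
\begin{enumerate}
\item If $\|z\|=1$ and $0\ne y_0\lesssim(z-\frac12)_+$, then there are a positive $y\in C^*(y_0)$ of norm one and $w\in D$ with $\|w\|\le2$ and $y=w^*zw$.
\item For each $l\ge1$ there is a nonzero positive $z_0\in\overline{zDz}$ such that $z_0\otimes1_l\lesssim z$ or $z_0$ is abelian.
\end{enumerate}
\end{lem}

\begin{proof}
(1): Let $y$ be the norm one multiple of $(y_0-\|y_0\|/2)_+$. By \cite[Proposition 2.4]{Ro}, $y=v^*(z-\frac12)_+v$ for some $v\in D$. Put $w=\psi(z)v$, where $\psi(t)=((t-\frac12)_+/t)^{1/2}$. Then $w^*zw=y$ and $w^*w\le2y$.

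(2): If $\overline{zDz}$ has no nonzero abelian element, it has an infinite dimensional irreducible representation. Glimm's lemma \cite[Proposition 4.10]{KR} then gives a nonzero $*$-homomorphism $C_0(0,1]\otimes M_l\to\overline{zDz}$. Take for $z_0$ the image of $\mathrm{id}\otimes e_{11}$.
\end{proof}

In the next two lemmas $C\subset D$ is a unital inclusion, and $F:D\to C$ is a conditional expectation with $x\le\kappa F(x)$ for all $x\ge0$.

\begin{lem}\label{L:essential}
If $J$ is an essential ideal of $D$, then $J\cap C\ne0$.
\end{lem}

\begin{proof}
Let $s=\sup\{\|F(b)\|\mid b\in J,\ 0\le b\le1\}$ and $0<\epsilon<1/\kappa$. Choose such a $b$ with $\|F(b)\|>s-\epsilon$. Functional calculus gives a positive $d\in C$ of norm one with $d(s-F(b))d\le\epsilon$.

Let $b'\in J$ be any positive contraction, and put $b''=(1-b)^{1/2}b'(1-b)^{1/2}$. Then $b+b''$ is a positive contraction in $J$, so $F(b'')\le s-F(b)$. Hence
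\[db''d\le\kappa\,dF(b'')d\le\kappa\epsilon.\]
Since $J$ is essential, taking the supremum over $b'$ gives $\|d(1-b)d\|\le\kappa\epsilon<1$. So the quotient map $D\to D/J$ decreases the norm of $d^2$, and it cannot be injective on $C$.
\end{proof}

The following lemma takes the place of outerness. The passage to second duals is a technique from \cite{FK,Iz:incl}.

\begin{lem}\label{L:support}
Suppose that $J\cap C\neq0$ for every nonzero ideal $J$ of $D$, and that every abelian element of $C$ is abelian in $D$. Then for each nonzero positive $z\in D$ there is a nonzero positive $y\in C$ with $y\lesssim z$ in $D$.
\end{lem}

\begin{proof}
Take $z_0$ from Lemma \ref{L:standard}(2) for an integer $l\ge\kappa$, and let $J$ be the ideal it generates. Choose a positive $c_0\in J\cap C$ of norm one. If $z_0$ is abelian, then $J$ and $J\cap C$ are of type I. In that case we choose $c_0$ abelian in $C$, and hence in $D$. Let $\phi$ be a pure state of $C$ with $\phi(c_0)=1$, and let $p\in C^{**}\subset D^{**}$ be its support projection.

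If $q\le p$ is a nonzero projection in $D^{**}$, then $F^{**}(q)\in pC^{**}p=\mathbb Cp$ and $q\le\kappa F^{**}(q)$. Thus $F^{**}(q)\ge p/\kappa$, and $p$ dominates at most $\kappa$ mutually orthogonal nonzero projections. So up to equivalence there are only finitely many irreducible representations $(\pi_j,H_j)$ of $D$ with $V_j=\pi_j(p)H_j\ne0$, and $\dim V_j\le\kappa$.

The operator $\pi_j(c_0)$ is the identity on $V_j$, so $\pi_j(z_0)\ne0$. If $z_0\otimes1_l\lesssim z$, it follows that $\rank\pi_j(z)\ge l$. If $z_0$ is abelian, then $\dim V_j\le\rank\pi_j(c_0)=1$. In both cases $\rank\pi_j(z)\ge\dim V_j$. By Kadison's transitivity theorem for finitely many inequivalent irreducible representations, there is $x\in D$ with
\[\langle\pi_j(x^*zx)\xi,\xi\rangle=\|\xi\|^2\qquad\text{for all $j$ and all }\xi\in V_j.\]
The states of $D$ which extend $\phi$ form a closed face. Its extreme points are pure states, so they come from unit vectors in the spaces $V_j$. Therefore $\psi(x^*zx)=1$ for every state $\psi$ extending $\phi$.

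Let $\Omega$ be the compact set of states $\psi$ of $D$ with $\psi(x^*zx)\le\frac12$. Since $\phi$ is pure, $\ker\phi=L+L^*$, where $L$ is its left kernel. No $\psi\in\Omega$ extends $\phi$, so each is nonzero on some positive element of $\ker\phi$. By compactness there is a positive $c\in C$ with $\phi(c)=0$ and $\psi(c)\ge\frac12$ for all $\psi\in\Omega$. Then $x^*zx+c\ge\frac12$. As $c$ is not invertible, $y=(\frac14-c)_+$ is nonzero, and
\[yx^*zxy\ge\tfrac12y^2-ycy\ge\tfrac14y^2.\]
Thus $y\lesssim z$.
\end{proof}

We can now bring comparison down from $A$ to $P$. The idea of using a second Rokhlin element for this purpose appears in \cite[Section 6]{OT} and in \cite{LO1}.

\begin{prop}\label{P:descent}
Suppose that $E$ has the weak tracial Rokhlin property, and let $z\in P$ be positive of norm one. Then there is a positive $y\in P$ of norm one with the following property. Whenever $a\in P$, $x\in A$ and $\|a-x^*yx\|<\epsilon$, there is $x'\in P$ with
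\[\|x'\|\le2\|x\|\quad\text{and}\quad\|a-x'^*zx'\|<2\epsilon.\]
\end{prop}

\begin{proof}
Put $z_0=(z-\frac12)_+$.

\emph{Case 1: $P$ is not prime.} Take nonzero ideals $I,I'$ of $P$ with $II'=0$. If $z_0I=0$, let $y_0=z_0$ and choose a nonzero positive $y'\in I$. Otherwise choose nonzero positive elements $y_0\in z_0Iz_0$ and $y'\in I'$. In both cases $y_0\lesssim z_0$ and $y_0Py'=0$. Let $y=w^*zw$ be given by Lemma \ref{L:standard}(1). Then $yAy'=0$ by Lemma \ref{L:beta}(3), and so $yA_\omega y'=0$.

Choose a Rokhlin element, with associated $g$ and $\beta$, such that $1-g\lesssim y'$ in $A_\omega$. Then $yA_\omega(1-g)=0$. For $a$ and $x$ as in the statement, Lemma \ref{L:beta}(2) gives
\[\begin{split}
\|a(1-g^2)\|&=\|(a-x^*yx)(1-g^2)\|<\epsilon,\\
\|ag^2-\beta(x)^*y\beta(x)\|&=\|\beta(a-x^*yx)g\|<\epsilon.
\end{split}\]
Hence $\|a-\beta(x)^*y\beta(x)\|<2\epsilon$. Represent $\beta(x)$ by elements $x_n\in P$ with $\|x_n\|\le\|x\|$, and take $x'=wx_n$ for a suitable $n$.

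\emph{Case 2: $P$ is prime and antiliminal.} The algebra $B$ is Morita equivalent to $P$, so all its nonzero ideals are essential. Apply Lemmas \ref{L:essential} and \ref{L:support} to $E\circ\hE:B\to P$ and the element $z_0e_P$, and then apply Lemma \ref{L:standard}(1). We obtain a positive $y\in P$ of norm one and $w\in B$ with $\|w\|\le2$ and $y=w^*ze_Pw$. Given $a$ and $x$, define $x'\in P$ by $x'e_P=e_Pwxe_P$. Then $x'^*zx'=E(x^*yx)$, which is within $\epsilon$ of $a$.

\emph{Case 3: $P$ is prime and has a nonzero abelian element.} A commutative prime $C^*$-algebra is one dimensional, so $P$ has a nonzero projection $y$ with $yPy=\mathbb Cy$. Thus $P$ has a faithful irreducible representation $(\pi_0,H_0)$ whose image contains the compact operators. In particular $y\lesssim z_0$, and so $y=w^*zw$ with $w\in P$ and $\|w\|\le2$.

Extend $\pi_0$ to an irreducible representation $\pi$ of $A$ on a Hilbert space containing $H_0$. By Lemma \ref{L:beta}(4), $\pi(y)$ has rank one, so its range lies in $H_0$. Given $a$ and $x$, the operator $\pi(yx)|_{H_0}$ therefore equals $\pi_0(x'')$ for some $x''\in yP$ with $\|x''\|\le\|x\|$. Compressing $\pi(a-x^*yx)$ to $H_0$ gives $\|a-x''^*yx''\|<\epsilon$. Take $x'=wx''$.
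\end{proof}

\section{Dualities of inclusions: The general case}

\begin{thm}\label{T:main}
Let $P\subset A$ be an inclusion of unital $C^*$-algebras, and let $E:A\to P$ be a conditional expectation of index-finite type with $\Index E\in P$.
\begin{enumerate}
\item $\hE$ is tracially approximately representable if and only if $E$ has the tracial Rokhlin property and at least one of the following holds:
\begin{enumerate}
\item[(a)] $(\Index E)y=y$ for every abelian element $y\in P$;
\item[(b)] $E$ has the Rokhlin property.
\end{enumerate}
\item $E$ is tracially approximately representable if and only if $\hE$ has the tracial Rokhlin property.
\end{enumerate}
Both statements remain true when the two tracial notions are replaced by their weak versions.
\end{thm}

\begin{proof}
Let $\mc D$ be the set of elements $1-\lambda E(e)$, where $e$ runs over the Rokhlin elements for $E$ which are projections. For the weak versions let $e$ run over all Rokhlin elements; the rest of the proof is identical. Consider three conditions.
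\begin{itemize}
\item[$(T_P)$] For each nonzero positive $z\in P_\omega$ there is $h\in\mc D$ with $h\lesssim z$ in $P_\omega$.
\item[$(T_A)$] For each nonzero positive $z\in P_\omega$ there is $h\in\mc D$ with $h\lesssim z$ in $A_\omega$.
\item[$(T_B)$] For each nonzero positive $z\in B_\omega$ there is $h\in\mc D$ with $\theta(h)\lesssim z$ in $B_\omega$.
\end{itemize}
Condition $(T_A)$ is the tracial Rokhlin property of $E$. By Lemma \ref{L:theta}(1), $(T_B)$ is tracial approximate representability of $\hE$.

\emph{Step 1: $(T_A)$ and $(T_P)$ are equivalent.} Clearly $(T_P)$ implies $(T_A)$. Assume $(T_A)$, and let $z\in P_\omega$ be normalized with support $N$. For $n\in N$ let $y_n$ be given by Proposition \ref{P:descent} for $z_n$, and put $y_n=0$ otherwise. Then $y=[(y_n)]\ne0$, so some $h\in\mc D$ satisfies $h\lesssim y$ in $A_\omega$. Write $h=[(h_n)]$ with $h_n\in P$.

Given $\epsilon>0$, there is a bounded sequence $(x_n)$ in $A$ with $\|h_n-x_n^*y_nx_n\|<\epsilon$ for all $n$ in some $M\in\omega$. For $n\in M\cap N$ take $x_n'\in P$ from Proposition \ref{P:descent}, and put $x_n'=0$ otherwise. This sequence is bounded, and $\|h-x'^*zx'\|\le2\epsilon$. Hence $h\lesssim z$ in $P_\omega$.

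By Lemma \ref{L:theta}(2), tracial approximate representability of $E$ is condition $(T_P)$ for the expectation $\hE:B\to A$. So Step 1, applied to $\hE$, proves (2).

\emph{Step 2: $(T_B)$ implies $(T_P)$.} Given a nonzero positive $z\in P_\omega$, choose $h\in\mc D$ with $\theta(h)\lesssim ze_P$. Then $he_P=\theta(h)e_P\lesssim ze_P$. This comparison holds in the corner $e_PB_\omega e_P\cong P_\omega$.

\emph{Step 3: $(T_B)$ implies (a) or (b).} Suppose that $y\in P$ is abelian and $\lambda y\ne y$. Then $z=(\lambda-1)ye_P$ is a nonzero abelian element of $B_\omega$. Choose $h\in\mc D$ with $\theta(h)\lesssim z$. We show that $h=0$, which gives (b).

Otherwise there is an irreducible representation $\pi$ of $B_\omega$ with $\pi(he_P)\ne0$. Then $\pi(\theta(h))$ and $\pi(z)$ both have rank one. In particular the scalar $\pi(\lambda)$ is not $1$. Since $\theta(h)$ commutes with $B$, the range of $\pi(\theta(h))$ is invariant under $\pi(B)$, and $B$ acts on it by a character $\chi$. From $\pi(\theta(h)e_P)\neq0$ we get $\chi(e_P)=1$. Therefore
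\[1=\chi\Big(\sum_iu_ie_Pu_i^*\Big)=\chi\Big(\sum_iu_iu_i^*\Big)=\pi(\lambda),\]
a contradiction.

\emph{Step 4: $(T_P)$ together with (a) or (b) implies $(T_B)$.} In case (b) take $h=0$, which lies in $\mc D$ by Lemma \ref{L:beta}(1). Assume (a), and let $z\in B_\omega$ be normalized with support $N$. Let $n\in N$. Since $e_P$ is full, there is a nonzero positive $c_n\in P$ with $c_ne_P\lesssim(z_n-\frac12)_+$. By Lemma \ref{L:standard}(2) and (a), there is a nonzero positive $d_n\in P$ such that
\[\text{(i)}\ \ d_n\otimes1_m\lesssim c_n,\qquad\text{or}\qquad\text{(ii)}\ \ d_n\lesssim c_n\ \text{ and }\ \lambda d_n=d_n.\]
Here $m$ is the size of the quasi-basis. Pass to a large subset $N'\subset N$ on which the same alternative holds. Put $l=m$ in case (i) and $l=1$ in case (ii).

For $n\in N'$, Lemma \ref{L:standard}(1) in $M_l(B)$ gives a positive $y_n\in C^*(d_n)$ of norm one with $y_ne_P\otimes1_l=w_n^*(z_n\oplus0)w_n$ and $\|w_n\|\le2$. Put $y_n=0$ for $n\notin N'$. Then $y=[(y_n)]$ is nonzero and $ye_P\otimes1_l\lesssim z$. Choose $h\in\mc D$ with $h\lesssim y$ in $P_\omega$. In case (i),
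\[\theta(h)=\sum_{i=1}^mu_ihe_Pu_i^*\lesssim he_P\otimes1_m\lesssim z.\]
In case (ii) we have $(\lambda-1)y=0$, so $(\lambda-1)h=0$ and $(\lambda-1)\theta(h)=0$. The Pimsner--Popa inequality for $\hE$ gives $1-e_P\le\kappa(1-\lambda^{-1})$. Hence $\theta(h)(1-e_P)=0$, and $\theta(h)=he_P\lesssim z$.

Steps 1--4 prove (1).
\end{proof}

\begin{cor}\label{C:prime}
Suppose that $P$ is antiliminal, or that $A$ is prime (for instance, simple). Then $E$ has the (weak) tracial Rokhlin property if and only if $\hE$ is (weakly) tracially approximately representable.
\end{cor}

\begin{proof}
It suffices to check (a) when $A$ is prime and $E$ has a Rokhlin element $e$. Then $\lambda$ is a scalar. By Lemma \ref{L:beta}(4), a nonzero abelian element of $P$ is a multiple of a projection $p$ with $pAp=\mathbb Cp$. So $pe=tp$ for a nonzero positive $t\in\mathbb C_\omega$. Compressing $\lambda ee_Pe=e^2$ by $p$ gives $t^2(\lambda pe_P-p)=0$. Thus $\lambda pe_P=p$, and taking norms gives $\lambda=1$.
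\end{proof}

We say that the (weak) tracial Rokhlin property is \emph{tested on $A$} if the condition in Definition \ref{D:main}(2) is required for all nonzero positive $z\in A_\omega$.

\begin{prop}\label{P:larger}
$E$ has the (weak) tracial Rokhlin property tested on $A$ if and only if one of the following holds:
\begin{enumerate}
\item $E$ has the Rokhlin property;
\item $E$ has the (weak) tracial Rokhlin property, and $J\cap P\ne0$ for every nonzero ideal $J$ of $A$.
\end{enumerate}
\end{prop}

\begin{proof}
Assume the property tested on $A$, and suppose that $J\cap P=0$ for a nonzero ideal $J$. Take a nonzero positive $z\in J$ and a Rokhlin element $e$ with $h=1-\lambda E(e)\lesssim z$. The map $P_\omega\to(A/J)_\omega$ is isometric and annihilates $h$. So $h=0$, and (1) holds.

Conversely, (1) is clearly sufficient. Assume (2). By Lemma \ref{L:beta}(4), Lemma \ref{L:support} applies to $P\subset A$. Given a normalized $z\in A_\omega$, use it together with Lemma \ref{L:standard}(1) in each coordinate of the support. This gives a nonzero positive $y\in P_\omega$ with $y\lesssim z$, and a Rokhlin element chosen for $y$ serves for $z$.
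\end{proof}

In \cite{LO2} the weak tracial Rokhlin property is defined for an expectation with simple domain, and is tested on that domain. The next statement shows that the two dualities of \cite{LO2} need no further hypothesis.

\begin{cor}\label{C:larger}
\mbox{}
\begin{enumerate}
\item If $A$ is prime, then $E$ has the (weak) tracial Rokhlin property tested on $A$ if and only if $\hE$ is (weakly) tracially approximately representable.
\item If $P$ is prime, then $E$ is (weakly) tracially approximately representable if and only if $\hE$ has the (weak) tracial Rokhlin property tested on $B$.
\end{enumerate}
\end{cor}

\begin{proof}
By Lemma \ref{L:essential} and Proposition \ref{P:larger}, the two ways of testing agree for an expectation with prime domain. If $P$ is prime, so is $B$. Now apply Corollary \ref{C:prime} and Theorem \ref{T:main}(2).
\end{proof}

\section{Dualities of inclusions: Examples}

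\subsection{An inclusion for which duality fails}

\begin{thm}\label{T:counter}
There is an inclusion $P\subset A$ of separable unital $C^*$-algebras, with $P$ of type I, and a conditional expectation $E:A\to P$ of index $5$ such that, for every $\omega$, $E$ has the tracial Rokhlin property and $\hE$ is not weakly tracially approximately representable.
\end{thm}

In the example, a unilateral shift forces an error of rank one, and an odometer moves this error into any prescribed ideal.

\begin{proof}
\emph{Step 1: The inclusion.} Let $H=l^2(\mathbb Z)$, with basis $(\delta_j)$, and let $\mc K$ denote the compact operators. Let $p_{\le j}$ and $p_{\ge j}$ be the diagonal projections onto half lines, and put $p_-=p_{\le0}$ and $p_+=p_{\ge1}$. Define unitaries of orders $2$ and $3$ by
\[U_2:\ \delta_{3j-1}\leftrightarrow\delta_{3j},\quad\delta_{3j+1}\mapsto\delta_{3j+1};\qquad
U_3:\ \delta_{3j}\mapsto\delta_{3j+2}\mapsto\delta_{3j+1}\mapsto\delta_{3j}.\]
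Then $U_2$ commutes with $p_\pm$, and $U_3$ does so modulo $\mc K$.

Let $X$ be the group of $2$-adic integers. Fix a nowhere dense Cantor set $Z\subset2X$ and a continuous $\rho:X\to[0,1]$ with $\rho(Z)=[0,1]$. Let $\mc S\subset C(X)$ be the $C^*$-algebra of functions whose restriction to $Z$ has the form $\psi(e^{2\pi i\rho})$ with $\psi\in C(\mathbb T)$. We work in the algebra $C(X,B(H))$ of norm continuous functions. For $\varphi\in C(X)$ put
\[\widetilde\varphi(x)=\varphi(x)p_-+\varphi(x+1)p_+.\]
Let $I=C(X,\mc K)$ and $P=I+\{\widetilde\varphi\mid\varphi\in\mc S\}$. This algebra is separable, unital and of type I. We call $\varphi$ the \emph{symbol} of the elements of $\widetilde\varphi+I$.

Put $T_2=\widetilde{e^{\pi i\rho}}\,U_2$ and $T_3=U_3$. For $\nu=2,3$, conjugation by $T_\nu$ preserves $P$ and fixes symbols, and $T_\nu^\nu\in P$. Embed $P$ diagonally in $C(X,B(H))^\nu$, and put
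\[t_\nu=(e^{2\pi il/\nu}T_\nu)_{l=1}^\nu,\qquad A_\nu=\sum_{j=0}^{\nu-1}Pt_\nu^j,\qquad A=A_2\oplus A_3.\]
The mean of the coordinates of $\sum_ja_jt_\nu^j$ is $a_0$. So $A$ is a $C^*$-algebra, and the mean of its five coordinates is a conditional expectation $E$ onto the diagonal copy of $P$. The five elements $\sqrt{5/\nu}\,t_\nu^j$, $0\le j<\nu$, give a quasi-basis, so $\Index E=5$. Note that $I^5$ is an essential ideal of $A$.

A constant rank one projection is a nonzero abelian element of $P$, so condition (a) of Theorem \ref{T:main} fails. It remains to show that $E$ has the tracial Rokhlin property but not the Rokhlin property.

\emph{Step 2: The tracial Rokhlin property.} Let $z\in P_\omega$ be normalized with support $N$, and fix $n\in N$. There are a unit vector $\xi$ and a nonempty clopen set $Y\subset X$ on which $\langle(z_n-\frac12)_+(x)\xi,\xi\rangle$ is bounded away from zero. Consequently every locally constant projection $h\in I$ of rank at most one which vanishes off $Y$ satisfies $h\lesssim(z_n-\frac12)_+$.

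Choose a power $L\ge2^n$ of $2$ with $Y+L=Y$. Choose a nonempty clopen $Y'\subset Y$, of Haar measure less than $2^{-n}/L$, which misses the closed nowhere dense set $\bigcup_{j=1}^L(Z-j)$. Put
\[S_2=\bigcup_{j=1}^L(Y'+j),\qquad S_3=X\setminus S_2.\]
Then $S_2\cap Z=\emptyset$, and both sets meet every coset of $2^nX$. If $x\notin Y$, then $x$ and $x+1$ lie in the same one of them. Define
\[(g_2(x),g_3(x))=\begin{cases}
(1,0)&x\in S_2,\ x+1\in S_2,\\
(0,1)&x\in S_3,\ x+1\in S_3,\\
(p_{\le3n+1},\,p_{\ge3n+3})&x\in S_2,\ x+1\in S_3,\\
(p_{\ge3n+4},\,p_{\le3n+2})&x\in S_3,\ x+1\in S_2.
\end{cases}\]
Each $g_\nu$ is a projection in $P$ with symbol $1_{S_\nu}$, and it commutes with $U_\nu$. The projection $h_n=1-g_2-g_3$ has rank at most one and vanishes off $Y$. So $h_n\lesssim(z_n-\frac12)_+$.

Let $f_2=p_{\ge-3n-1}p_{\le3n}$ and $f_3=p_{\ge-3n}p_{\le3n+2}$. Then $f_\nu$ has finite rank and commutes with $U_\nu$. Choose a locally constant function $\chi_\nu$ from $X$ to the $\nu$-th roots of unity which takes every value on the intersection of $S_\nu$ with each coset of $2^nX$. Put
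\[w_\nu=g_\nu\big(\chi_\nu f_\nu+(1-f_\nu)U_\nu\big).\]
Then $w_\nu^*w_\nu=w_\nu w_\nu^*=w_\nu^\nu=g_\nu$. Also $w_\nu\in PT_\nu$; for $\nu=2$ this holds because $1_{S_2}e^{-\pi i\rho}$ vanishes on $Z$. Hence
\[e_n=\bigoplus_{\nu=2,3}\Big(\frac1\nu\sum_{j=1}^\nu e^{2\pi ilj/\nu}w_\nu^j\Big)_{l=1}^\nu\]
is a projection in $A$, and $5E(e_n)=1-h_n$. Its coordinates are the spectral projections of $w_2$ and $w_3$ at the roots of unity. For $n\notin N$ use the same formulas with $S_2=\emptyset$, $S_3=X$ and $\chi_\nu=1$, so that $h_n=0$.

The element $w_\nu$ commutes with $U_\nu$ and $p_\pm$, hence with $T_\nu$ and with all $\widetilde\varphi$. On the span of $\{\delta_j\mid|j|\le3n\}$ the normal operator $w_\nu(x)$ is the scalar $1_{S_\nu}(x)\chi_\nu(x)$. So $w_\nu$ commutes asymptotically with $I$, and $e=[(e_n)]$ lies in $A_\omega\cap A'$. By the same observation and the choice of $\chi_\nu$, for $a\in I^5$ we have $\|ae_n\|\to\|a\|$ as $n\to\infty$ in $N$. Since $I^5$ is essential, $a\mapsto ae$ is injective on $A$. Thus $e$ is a Rokhlin element by Remark \ref{R:defs}(i). Finally, $1-5E(e)=[(h_n)]\lesssim z$ by Lemma \ref{L:standard}(1).

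\emph{Step 3: Failure of the Rokhlin property.} Let $v_j=(\delta_{3j}-\delta_{3j-1})/\sqrt2$, and let $k_j$ be the projection onto $\mathbb Cv_j$. Then $k_j\le p_+$ for $j\ge1$, and $k_j\le p_-$ for $j\le0$. The projection $q=(1-U_2)/2$ is the sum of the $k_j$. Since $qU_3v_j=-\frac12v_{j+1}$, the operator $V=-2qU_3q$ is the shift $v_j\mapsto v_{j+1}$ on $qH$.

Suppose that $e$ is a Rokhlin element with $5E(e)=1$. Its five coordinates are projections with sum $1$, so they are mutually orthogonal. Let $g$ be the sum of the first two. It is a projection in $P_\omega\cap P'$, and $gk_1\ne0$ by injectivity. The first two coordinates commute with $T_2$ and the last three with $T_3$, so $g$ commutes with both. The function $\varphi(x)=(-1)^x$ belongs to $\mc S$, and $\widetilde\varphi=\varphi\cdot(p_--p_+)$. So $g$ commutes with $p_\pm$, hence with $U_2$, and hence with $V$ and $V^*$.

Represent $g$ by projections $g^{(n)}\in P$ with symbols $\varphi_n$. For an arbitrary sequence $(x_n)$ in $X$, consider in $B(H)_\omega$ the projections
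\[G=[(g^{(n)}(x_n))],\qquad\epsilon_-=[(\varphi_n(x_n))],\qquad\epsilon_+=[(\varphi_n(x_n+1))].\]
The last two are central. The element $Q=(G-\epsilon_+)^2p_+$ is a projection in $\mc K_\omega$, and it commutes with $W=Vp_+$. Now $W^*W=qp_+$ and $WW^*=qp_+-k_1$. So $WQ$ implements an equivalence of $Qqp_+$ with $Qqp_+-Qk_1$. Projections in $\mc K_\omega$ are finite, whence $Qk_1=0$, that is, $Gk_1=\epsilon_+k_1$. The same argument with $V^*p_-$ gives $Gk_0=\epsilon_-k_0$. Conjugating by $V$ yields $Gk_1=\epsilon_-k_1$, so $\epsilon_-=\epsilon_+$.

Since $(x_n)$ was arbitrary, we conclude that
\begin{equation}\label{E:limit}
\lim\nolimits_\omega\|g^{(n)}k_1-\varphi_nk_1\|=0,
\end{equation}
and that $\varphi_n(x)=\varphi_n(x+1)$ for all $x$, for all $n$ in a member of $\omega$. As $\mathbb Z$ is dense in $X$, these $\varphi_n$ are constant, equal to $0$ or $1$.

The difference of the first two coordinates of $e$ has the form $bT_2$ with $b=[(b_n)]\in P_\omega$, and $(bT_2)^2=g$. Write the symbol of $b_n$ on $Z$ as $\psi_n(e^{2\pi i\rho})$. Comparing symbols on $Z$, we find that
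\[|\psi_n(\zeta)^2\zeta-\varphi_n|<1\qquad(\zeta\in\mathbb T)\]
for all $n$ in a member of $\omega$. If $\varphi_n=1$, then the loop $\psi_n(\zeta)^2\zeta$ has winding number both zero and odd. So $\varphi_n=0$, and \eqref{E:limit} gives $gk_1=0$. This is a contradiction.
\end{proof}

\subsection{Simple inclusions of infinite depth}
In this subsection $\omega$ is an ultrafilter. The first example is a $C^*$-model of the Bisch--Haagerup subfactors \cite{BH}.

\begin{prop}
Let $G_1$ and $G_2$ be nontrivial finite groups. There is an inclusion of simple unital AF algebras, of infinite depth and index $|G_1||G_2|$, which has the tracial Rokhlin property but not the Rokhlin property.
\end{prop}

\begin{proof}
The group $\Gamma=G_1*G_2$ is residually finite. Choose a decreasing sequence of normal subgroups of finite index, with trivial intersection, inside the kernel of the retraction $\Gamma\to G_1$ which kills $G_2$. Let $\Gamma_n$ be the quotients. Let $\pi_n$ be the representation of $\Gamma$ on $l^2(\Gamma_n)\oplus\mathbb C$, and put $d_n=|\Gamma_n|+1$. Let $\Gamma$ act on $R=\bigotimes_nM_{d_n}$ by $\alpha=\bigotimes_n\Ad\pi_n$. For $\gamma\ne1$ the normalized trace of $\pi_n(\gamma)$ tends to $0$. So $\alpha_\gamma$ is outer even on the weak closure $\mc R$ of $R$ in its trace representation. Hence
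\[P=R^{G_1}\subset A=R\rtimes G_2\]
are simple AF algebras, $A$ has a unique trace $\tau$, and the composition $E$ of the canonical expectations has index $\lambda=|G_1||G_2|$. Finite depth would pass to $\mc R^{G_1}\subset\mc R\rtimes G_2$. That subfactor has infinite depth, because $G_1$ and $G_2$ generate an infinite group of outer automorphisms \cite{BH}.

Let $q_n\in M_{d_n}$ be the projection onto $l^2(\ker(\Gamma_n\to G_1))$. Let $t_\gamma$, $\gamma\in G_2$, be the canonical unitaries of $A$, and put
\[e_n=q_n\cdot\frac1{|G_2|}\sum_{\gamma\in G_2}(\pi_1\otimes\dots\otimes\pi_n)(\gamma)^*t_\gamma.\]
This is a projection which commutes with the first $n-1$ tensor factors and with every $t_\gamma$. Moreover $\lambda E(e_n)=\sum_{\gamma\in G_1}\alpha_\gamma(q_n)$ is a projection of trace $1-1/d_n$. Given a normalized $z$, strict comparison lets us choose $j(n)\ge n$ with $1-\lambda E(e_{j(n)})\lesssim(z_n-\frac12)_+$ for $n$ in its support. By Lemma \ref{L:standard}(1), $[(e_{j(n)})]$ is the required projection.

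Suppose that $E$ had the Rokhlin property. By the proof of Lemma \ref{L:beta}(1), $e_P$ would be equivalent in $B_\omega$ to a projection of $A_\omega$, hence in $B$ to a projection of $A$. Since $\tau\circ\hE$ is a trace, that projection would have trace $1/(|G_1||G_2|)$. But $A$ is the inductive limit of the algebras $M_{d_1\cdots d_n}\otimes C^*(G_2)$, whose projections have traces in $(|G_2|d_1\cdots d_n)^{-1}\mathbb Z$. As every $d_n$ is prime to $|G_1|$, this is impossible.
\end{proof}

For Kirchberg algebras one can verify approximate representability directly and obtain the Rokhlin property by duality, both in the tracial sense. The group analogue of the next result is \cite[Theorem 2.10]{GHS}. Examples of non-integer index on $\mc O_2$ and $\mc O_\infty$ are due to Lee, Osaka and Teruya; see the introduction of \cite{LO2}.

\begin{prop}
Let $P\subset A$ be a unital inclusion of Kirchberg algebras and $E:A\to P$ a conditional expectation of index-finite type. The following are equivalent:
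\begin{enumerate}
\item $P'\cap A=\mathbb C$;
\item $E$ is tracially approximately representable;
\item $E$ has the tracial Rokhlin property.
\end{enumerate}
\end{prop}

\begin{proof}
Assume (1). By \cite[Theorems 3.1 and 3.5]{Iz:min}, $E$ is outer: for $a\in A$ and a nonzero hereditary subalgebra $C\subset P$, the infimum of $\|c(a-E(a))c\|$ over positive $c\in C$ of norm one is zero.

Let $\mc F\subset A$ be a finite set containing $1$, let $\epsilon>0$, and let $\phi$ be a pure state of $P$. By \cite[Lemma 3.1]{MS} there are finitely many $c_i,d_i\in P$ with
\[\Big\|E(a)-\sum_{i,j}\phi(d_i^*E(a)d_j)c_i^*c_j\Big\|<\epsilon\qquad(a\in\mc F).\]
Excise $\phi$, and then apply outerness finitely many times, passing to a smaller projection each time by real rank zero. This gives a nonzero projection $q\in P$ for which all the elements $qd_i^*ad_jq-\phi(d_i^*E(a)d_j)q$, $a\in\mc F$, are as small as we wish. Take an isometry $v\in P$ with $vv^*\le q$. Then $s=\sum_jd_jvc_j$ satisfies $\|s^*as-E(a)\|<2\epsilon$ for $a\in\mc F$.

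By separability there is an isometry $s\in P_\omega$ with $s^*as=E(a)$ for all $a\in A$. For $x\in P$ we get $(xs-sx)^*(xs-sx)=0$. So $ss^*$ is a representing projection. Since $A_\omega$ is purely infinite and simple, (2) follows.

Assume (2). Let $f$ be a representing projection, $a\in P'\cap A$ and $d=a-E(a)$. Then $d$ commutes with $f$, so $df=fdf=0$ and $E(d^*d)f=0$. Thus $a=E(a)$ lies in the center of $P$, which proves (1).

Finally, $B$ is a Kirchberg algebra, and $A'\cap B$ consists of the right multiplications by elements of $P'\cap A$. So (1) is equivalent to $A'\cap B=\mathbb C$, and hence to tracial approximate representability of $\hE$. By Corollary \ref{C:prime} this is (3).
\end{proof}

Kitamura \cite{Ki} showed that every number in $[4,\infty)$ is the index of an irreducible unital endomorphism of any given unital Kirchberg algebra. All these inclusions therefore have both tracial properties.

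\end{document}
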